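\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\sEnd}{{\mathcal E}nd}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
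\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

\title{Compatible Feigin--Odesskii brackets of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Markarian--Polishchuk criterion for compatibility of two Feigin--Odesskii brackets from type $q_{n,1}$ to all types $q_{n,k}$.
Brackets associated with non-isomorphic elliptic curves are compatible if and only if the curves, embedded in a Grassmannian, are fibers of a rational elliptic surface of minimal degree. When $\gcd(n,k+1)=1$, no assumption on the curves is needed.
For every $(n,k)$, any other pencil through a Feigin--Odesskii bracket lies, apart from one or two members, in a single orbit of $\PGL_n$.
\end{abstract}

\maketitle

\section{Introduction}

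Throughout, the ground field is $\C$, and $W$ is a vector space of dimension $n\ge 5$.

A stable bundle of rank $k$ and degree $n$ on an elliptic curve $E$ gives rise to a Poisson bracket $q_{n,k}(E)$ on $\P^{n-1}$, called an FO bracket after Feigin and Odesskii \cite{FO}. Up to isomorphism and rescaling it depends only on $E$ and on $k$ modulo $n$, and it vanishes for $k=n-1$. So we assume that $1\le k\le n-2$ and $\gcd(n,k)=1$.

Poisson brackets $\Pi_1,\Pi_2$ are compatible when $[\Pi_1,\Pi_2]=0$, so that they span a pencil of Poisson brackets. Generalizing the examples of Odesskii and Wolf \cite{OW}, Hua and Polishchuk \cite{HP-bih} obtained compatible FO brackets by restricting an exceptional pair $(\OO,V)$ on a surface to anticanonical divisors. Polishchuk and Rains \cite{PR} found such pairs for all $(n,k)$. In the opposite direction, Markarian and Polishchuk proved that brackets of type $q_{n,1}$ are compatible only when the curves lie on a scroll or on a Veronese surface \cite[Thm.\ B]{MP}, and asked for a similar criterion for $q_{n,k}$. They later settled the case of $q_{5,2}$ in \cite{MP2}. Here we consider arbitrary $(n,k)$.

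Let $G_k$ be the Grassmannian of $k$-dimensional quotients of $W$, with the tautological sequence
$$0\to K\to W\ot\OO\xrightarrow{\ \ev\ } V\to 0.$$
We use the same letters for pullbacks of $K$ and $V$. Call an elliptic curve $E\sub G_k$ {\it normal} if $V|_E$ is stable and $W\to H^0(E,V)$ is an isomorphism. Such a curve defines, up to rescaling, a bracket $\Pi_E$ of type $q_{n,k}$ on $\P W^*$, and all brackets of this type arise in this way. The same bracket comes from a {\it dual} curve $E^\dagger\sub G_{k^\dagger}$, where $kk^\dagger\equiv 1\pmod n$, and from no other curve (Proposition \ref{torelli}). The curves $E$ and $E^\dagger$ are abstractly isomorphic, and they coincide only for $k=1$.

Let $X$ be a rational elliptic surface, relatively minimal and without multiple fibers. Consider a morphism $X\to G_k$ that embeds some fiber as a normal elliptic curve. By Lemma \ref{degree-lem}, its Pl\"ucker degree satisfies
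$$c_1(V)^2\ge \dim G_k-1,$$
with equality exactly when $(\OO_X,V)$ is an exceptional pair. In this case we call $X\to G_k$ a {\it surface of minimal degree}. For $k=1$ its image is a scroll or a Veronese surface.

\medskip\noindent
{\bf Theorem A}. {\it Let $E_1\sub G_{k_1}$ and $E_2\sub G_{k_2}$ be normal elliptic curves that are not isomorphic as abstract curves. Then $\Pi_{E_1}$ and $\Pi_{E_2}$ are compatible if and only if, after possibly replacing $E_2$ by $E_2^\dagger$, one has $k_1=k_2$ and the curves $E_1$, $E_2$ are fibers of a surface of minimal degree.}

\medskip

For generically symplectic brackets the hypothesis on the curves can be dropped.

\medskip\noindent
{\bf Theorem B}. {\it If $\gcd(n,k_1+1)=1$, then the criterion of Theorem A holds whenever $\Pi_{E_1}$ and $\Pi_{E_2}$ are not proportional. In particular, for prime $n$ it describes all compatible pairs of FO brackets on $\P^{n-1}$.}

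\medskip

Both results come from the following description of pencils. It makes no assumption on the degenerate members of the pencil.

\medskip\noindent
{\bf Theorem C}. {\it A pencil of Poisson brackets containing $\Pi_E$, where $E\sub G_k$, is of exactly one of the following types.
\begin{itemize}
\item[(i)] It is the pencil of brackets associated with the fibers of a surface of minimal degree having $E$ as a fiber.
\item[(ii)] All its members but one are projectively equivalent to $\Pi_E$.
\item[(iii)] All its members but two are projectively equivalent to $\Pi_E$, and the monodromy around these two takes $E$ to $E^\dagger\neq E$.
\end{itemize}}

\medskip

The last two types do occur, so Theorem A would be false without its hypothesis.

\medskip\noindent
{\bf Theorem D}. {\it Let $E\sub G_k$ be a normal elliptic curve, and set $d=\gcd(n,k+1)$.

\noindent
(a) A pencil of type (ii) through $\Pi_E$ exists if and only if $[\xi,[\xi,\Pi_E]]=0$ for some nonzero vector field $\xi$ on $\P W^*$. There is no such $\xi$ if $d=1$. There is one if $n$ is a proper divisor of $d^2$.

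\noindent
(b) A pencil of type (iii) through $\Pi_E$ exists if and only if $k>1$ and $k^2\equiv 1\pmod n$.}

\medskip

We do not list all pencils of types (ii) and (iii). For the pairs $(n,k)$ not covered by Theorem D(a) we leave the existence of type (ii) open, except for $k=1$, where it is excluded by \cite[Thm.\ B]{MP}.

In Section \ref{facts-sec} we attach an elliptic surface to a pencil. The main difficulty lies in its singular fibers, which may be nonreduced or multiple. In Section \ref{degen-sec} we treat all Kodaira types at once. The key step is a trace identity, which shows that if the bracket has no pole at a singular fiber, then $V$ stays simple on that fiber (Proposition \ref{rigid-prop}).

\section{FO brackets and curves in Grassmannians}\label{facts-sec}

We freely use Atiyah's classification of bundles on an elliptic curve and the action of derived autoequivalences on stable sheaves (see \cite[Ch.\ 14]{P-book}). We write $\sEnd_0$ for traceless endomorphisms.

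\subsection{Massey products and the dual curve}\label{massey-sec}

Let $\HH_k$ be the space of pairs $(E,\pa)$, where $E\sub G_k$ is a normal elliptic curve and $\pa$ is a nonzero vector field on $E$. The bundle $K|_E$ is stable, being a shift of the spherical twist $T_\OO V$. Hence $T_{G_k}|_E=K^\vee\ot V$ is semistable of degree $n^2$, and $\HH_k$ is smooth of dimension $n^2+1$. Translations act transitively on stable bundles of rank $k$ and degree $n$, so isomorphic normal curves in $G_k$ are projectively equivalent.

The $1$-form $\omega$ dual to $\pa$ identifies $W^*$ with $H^1(E,V^\vee)$. Suppose that $\phi,\psi\in W^*$ vanish on $f,g\in W$. Choose $0$-cochains $u$ of $\OO$ and $A$ of $\sEnd V$ with coboundaries $\phi(g)$ and $f\ot\phi$. Then $uf-Ag\in W$ represents the Massey product of $f,\phi,g$, and we set
\begin{equation}\label{M-eq}
M(f,\phi,g,\psi)=\psi(uf-Ag).
\end{equation}
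By \cite[Lem.\ 2.1]{HP-bih}, the FO bracket $\Pi=\Pi_{E,\pa}$ is given by $\Pi_\phi(f\we g)=M(f,\phi,g,\phi)$. It depends algebraically on $(E,\pa)$ and linearly on $\pa$.

Let $F_\phi$ be the extension of $V$ by $\OO$ with class $\phi\ne 0$. We need two results of Gorodetsky and Markarian \cite{GM}; for $k=1$ the second goes back to \cite{MP}.
\begin{itemize}
\item The symplectic leaves are the connected components of the loci on which the isomorphism class of $F_\phi$ is constant.
\item The conormal Lie algebra $\ker\Pi_\phi$ is isomorphic to $\End(F_\phi)/\C$.
\end{itemize}
Moreover, the family $(F_\phi)$ is versal among bundles with fixed determinant. Indeed, its Kodaira--Spencer map is dual to the natural injection $\End(F_\phi)/\C\to\Hom(\OO,V)$.

The dual curve is a geometric form of the isomorphism $q_{n,k}\simeq q_{n,k^\dagger}$ of \cite{P-bir}. Choose a contravariant autoequivalence $\D$ of $D^b(E)$ with $\D V=\OO$, and put $V^\dagger=\D\OO$. Then $H^*(V^\dagger)=W$. After composing $\D$ with a power of $T_\OO$, we may assume that $V^\dagger$ is a stable bundle of rank $k^\dagger<n$. It defines a normal curve $E^\dagger\sub G_{k^\dagger}$.

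The objects $S_x=\D^{-1}(\OO_x[-1])$ satisfy $\Hom^*(V,S_x)=\C$ and $\Hom^*(S_x,\OO[1])=(V^\dagger_x)^*$. So they are the stable sheaves with $\deg S_x=k^\dagger$ and $kk^\dagger-n\rk S_x=1$. The points of $E^\dagger$ correspond to the subspaces
\begin{equation}\label{dual-eq}
\Ext^1(S_x,\OO)\circ\Hom(V,S_x)\sub W^*.
\end{equation}
For $k=1$ the sheaves $S_x$ are skyscrapers, and $E^\dagger=E$. For $k>1$ the annihilator of \eqref{dual-eq} is the space of sections of $\ker(V\to S_x)$, a stable subbundle of degree $n-k^\dagger\ge 2$. These sections have no common zero, so $E^\dagger\neq E$.

Since $\D$ reverses Massey products, for a suitable vector field $\pa^\dagger$ on $E^\dagger$ we have $M^\dagger(f,\phi,g,\psi)=-M(g,\phi,f,\psi)$. Define a bivector $\Pi^-$ on $\P W$ by $\Pi^-_f(\phi\we\psi)=M(f,\phi,f,\psi)$. Then
\begin{equation}\label{sign-eq}
\Pi_{E^\dagger,\pa^\dagger}=\Pi_{E,\pa},\qquad \Pi^-_{E^\dagger,\pa^\dagger}=-\Pi^-_{E,\pa}.
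\end{equation}

\begin{lem}\label{minus-lem}
For $k>1$ the bivector $\Pi^-_{E,\pa}$ is the FO bracket of type $q_{n,n-k}$ associated with $(E,K^\vee,\pa)$, up to a nonzero factor independent of $(E,\pa)$.
\end{lem}

\begin{proof}
By \cite[Lem.\ 2.1]{HP-bih}, that bracket at the point $f$ sends $\phi$ to the Massey product of $f,\phi,f$. The functor $T_\OO(\cdot)^\vee$ takes $(\OO,V)$ to $(\OO,K^\vee[-1])$, so the two bivectors are proportional. Their ratio is an invertible function on $\HH_k$ that depends only on $j(E)\in\A^1$. Hence it is constant.
\end{proof}

\subsection{The quadratic bracket along the curve}

Every polyvector field on $\P W^*$ lifts uniquely to a dilation invariant divergence-free polyvector field on $W^*$, and the lifting respects Schouten brackets (see \cite{Bondal}, \cite[Sec.\ 12]{P-Poisson}). We view linear vector fields as operators on $W$, and quadratic bivectors as maps ${\bigwedge}^2W\to S^2W\sub W\ot W$. We write
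$$f\cdot g=f\ot g+g\ot f,\qquad (\xi\we\eta)(f,g)=\xi f\cdot\eta g-\eta f\cdot\xi g.$$
Then $\dv(\xi\we\eta)=\tr(\xi)\eta-\tr(\eta)\xi+[\xi,\eta]$. The quadratic bivectors inducing zero on $\P W^*$ are those of the form $\xi\we\id$.

We need a formula for $\Pi$ in terms of Belavin's elliptic $r$-matrix. Related formulas appear in \cite{HP-mer} and \cite[Sec.\ 5]{HP-bih}. Uniformize $E$ so that $\pa=d/dx$, let $\zeta$ be the Weierstrass function, and put
$$c=(k+1)/n\neq 0,1.$$
Since $\sEnd_0V$ is acyclic, there is a unique section $\rho$ of $(\sEnd_0V\boxtimes\sEnd_0V)(\Delta)$ with polar part $(P-\frac1k)/(x-y)$, where $P$ permutes the factors of $V\ot V$. It changes sign when the two copies of $E$ are exchanged.

For the same reason $V$ has a projective connection. Together with the connection $\pa+\sum\zeta(x-a_i)$ on $\det V=\OO(\sum a_i)$, it gives a connection $\nabla$ on the pullback of $V$ to $\C$. Under a period, $\nabla$ has the same increment as $\frac nk\zeta$. Hence the expression
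\begin{equation}\label{R-eq}
\{f,g\}=\Big(\rho(x,y)+\frac{k+1}{k}\zeta(x-y)-c(\nabla_x-\nabla_y)\Big)(f\boxtimes g-g\boxtimes f)
\end{equation}
is periodic. It is symmetric and has no pole on the diagonal, so it lies in $S^2W$.

Fix $y\in E$ and a splitting $W=K_y\oplus V_y$, and give the summands the {\it weights} $0$ and $1$. For a polyvector $B$, let $B^{(w)}$ be its component raising the weight by $w$. The condition that $B$ has weight $\le w$ is independent of the splitting, and under this condition so is $B^{(w)}$. The linear vector fields of weight $1$ form the space $\Hom(K_y,V_y)=T_yG_k$. The line $T_yE$ is spanned by
$$\theta=\theta_y:K_y\to V_y:\ f\mapsto\nabla f(y).$$
Since $\ker\theta=H^0(V(-2y))$, the rank of $\theta$ is $\min(k,n-k)$.

For $f\in K_y$ and $g\in W$, formula \eqref{R-eq} becomes
\begin{equation}\label{xy-eq}
\begin{split}
\{f,g\}(x,y)={}&\rho(x,y)\big(f(x)\ot g(y)\big)+\Big(\frac{k+1}k\zeta(x-y)f(x)-c\nabla f(x)\Big)\ot g(y)\\
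&+c\,f(x)\ot\nabla g(y)-c\,g(x)\ot\theta f .
\end{split}
\end{equation}
For arbitrary $f,g$, expansion in a flat frame gives
\begin{equation}\label{yy-eq}
\{f,g\}(y,y)=\beta_y\big(f(y)\we g(y)\big)+(1-c)(\nabla f\cdot g-f\cdot\nabla g)(y),
\end{equation}
with some linear map $\beta_y:{\bigwedge}^2V_y\to S^2V_y$.

\begin{lem}\label{weight-lem}
Up to a universal nonzero constant, which we suppress, \eqref{R-eq} is the divergence-free lift of $\Pi$. At each $y\in E$ it has weight $\le 1$, and
$$\Pi^{(1)}=\theta\we h,$$
where $h$ acts by $-c$ on $K_y$ and by $1-c$ on $V_y$.
\end{lem}

\begin{proof}
Represent $\phi$ by a Dolbeault form supported in a small disc, and let $f,g\in\phi^\perp$. Up to a common constant, the cochains $u$ and $A$ in \eqref{M-eq} are obtained by integrating $\phi(g)$ and $f\ot\phi$ against the kernels $\zeta$ and $\rho+\zeta/k$. The results are periodic because $\int\phi(f)\,\omega=\int\phi(g)\,\omega=0$. So $M(f,\phi,g,\phi)$ is proportional to the integral of $\phi\,\omega\boxtimes\phi\,\omega$ against
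$$\zeta\, f\boxtimes g-(\rho+\zeta/k)\,g\boxtimes f.$$
Both kernels are skew-symmetric, so this is half of the integral against \eqref{R-eq}, to which the terms with $\nabla$ contribute zero. Thus \eqref{R-eq} lifts $\Pi$.

The assertion about weights follows from \eqref{xy-eq} with $g\in K_y$ and from \eqref{yy-eq} with $f\in K_y$. Since $\tr h=-1$ and $[h,\theta]=\theta$, we have $\dv(\theta\we h)=0$. So the divergence of \eqref{R-eq} preserves every $K_y$. It therefore comes from an endomorphism of $V$, and is a scalar. It is traceless because $\dv^2=0$, so it vanishes.
\end{proof}

\subsection{Deformations}

The following auxiliary result shows that a general member of a pencil through $\Pi_E$ is an FO bracket. For $k=1$ and odd $n$, the openness of the set of FO brackets is due to Pym and Schedler \cite{PS}. The first step of our proof extends the leading term computation of \cite[Sec.\ 2.1]{MP}.

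\begin{prop}\label{etale-prop}
The map $(E,\pa)\mapsto\Pi_{E,\pa}$ from $\HH_k$ to the scheme of Poisson brackets on $\P W^*$ is \'etale.
\end{prop}

\begin{proof}
Since $\HH_k$ is smooth, it suffices to show that the tangent map is an isomorphism onto the space of divergence-free quadratic bivectors $B$ with $[\Pi,B]=0$.

In suitable bases $(v_i)$ of $V_y$ and $(z_i)$ of $K_y$ we have $\theta=\sum_{i\le r}v_i\pa_{z_i}$, where $r=\min(k,n-k)$. So $\theta\we$ is a Koszul differential. Its cohomology is represented by the multiples of $\pa_{z_1}\we\ldots\we\pa_{z_r}$ whose coefficients do not involve $v_1,\ldots,v_r$. This has two consequences.
\begin{itemize}
\item[(K1)] On linear vector fields of weight $1$ the kernel of $\theta\we$ is $\C\theta$. In weight $0$ the kernel is zero for $k>1$. For $k=1$ it consists of the endomorphisms of $K_y$ vanishing on $\ker\theta$.
\item[(K2)] Let $k\le n-3$, so that $r=k$ or $r\ge 3$. Then a quadratic bivector of weight $1$ or $2$ annihilated by $\theta\we$ is divisible by $\theta$.
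\end{itemize}
Also, let $y$ move with velocity $\nu\in T_yG_k$, and let a variable bivector $B$ keep weight $\le w$ at $y$. Differentiating, we get
\begin{equation}\label{move-eq}
\dot B^{(w+1)}=[\nu,B^{(w)}].
\end{equation}
In particular, a deformation of $E$ with normal field $\nu$ has $\dot\Pi^{(2)}=-\theta\we\nu$. By (K1) the tangent map is injective.

It remains to prove surjectivity, and we may assume that $k\le n-3$. Indeed, for $k=n-2$ we have $k^\dagger=(n-1)/2\le n-3$, and the result for $E^\dagger$ shows that the target has dimension $n^2+1$. So let $[\Pi,B]=0$. We will use the identity
$$[\theta\we h,B^{(w)}]=\pm\big(w\,\theta\we B^{(w)}-h\we[\theta,B^{(w)}]\big).$$

{\it Step 1}. The weight $3$ part of $[\Pi,B]=0$ says that $\theta\we B^{(2)}=0$. By (K1) and (K2), $B^{(2)}=\theta\we\nu$ for a unique section $\nu$ of the normal bundle of $E$. After subtracting the image of a tangent vector to $\HH_k$, we may assume that $B$ has weight $\le 1$ along $E$.

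{\it Step 2}. Now \eqref{move-eq} gives $[\theta,B^{(1)}]=0$. So the weight $2$ part of the equation says that $\theta\we B^{(1)}=0$. Hence $B^{(1)}=\theta\we\xi_y$ with $\xi_y$ of weight $0$. If $k>1$, then $\xi_y$ is unique, and it defines a global section of $\sEnd K\oplus\sEnd V$. So it is scalar on each summand.

If $k=1$, then $\xi_y$ can be chosen to have this property, as follows. From $\theta\we[\theta,\xi_y]=0$ and (K1) we see that $\xi_y$ preserves $\ker\theta_y=H^0(V(-2y))$. Let $x\ne y$ and $g\in H^0(V(-2x-2y))$. Since $n\ge5$, there is $f\in H^0(V(-2x-y))$ with $\theta_yf\neq0$. We have
$$B(f,g)(\cdot,y)=\xi_yg\ot\theta_yf,\qquad B(f,g)(x,\cdot)=0,$$
so $\xi_yg$ vanishes at $x$. Thus $\xi_y$ acts on $H^0(V(-2y))$ by a differential operator of order $\le1$, which is regular because $V(-2y)$ is very ample. A nonzero symbol would give a connection on a line bundle of positive degree. So this operator is a scalar, and the claim follows from (K1).

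In both cases $B^{(1)}=\theta\we(ah+b\id)$ with constants $a,b$. Taking the divergence gives $b=0$. After subtracting $a\Pi$, we may assume that $B$ has weight $\le0$ along $E$.

{\it Step 3}. The section $B^{(0)}$ consists of maps $B_K:{\bigwedge}^2K\to S^2K$, $B_V:{\bigwedge}^2V\to S^2V$, and an endomorphism of $K\ot V$. The last one is a scalar $\lambda$. Indeed, $\sEnd V$ and $\sEnd K$ are the sums of all line bundles of order dividing $k$ and $n-k$, respectively, and these numbers are coprime.

By \eqref{move-eq}, $[\theta,B^{(0)}]=0$. This means that $B_K$ takes values in $S^2(\ker\theta)$, and that
$$B_V(\theta f,g)=\lambda\,\theta f\cdot g\qquad(f\in K,\ g\in V).$$
Taking $g=\theta f$ we get $\lambda=0$, so $B_V$ factors through ${\bigwedge}^2(\operatorname{coker}\theta)$. All Harder--Narasimhan slopes of $\ker\theta$ are less than $\mu(K)$, and those of $\operatorname{coker}\theta$ are greater than $\mu(V)$. Hence $B_K=B_V=0$. Finally, for $w<0$ the bivectors of weight $w$ form a semistable bundle of negative slope, which has no sections. Therefore $B=0$.
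\end{proof}

\subsection{Recovering the curve}

By \cite[Thm.\ 2.4]{HP-bih}, the bracket determines $E$ as an abstract curve. We need to recover the embedding as well.

\begin{prop}\label{torelli}
If $E'\sub G_{k'}$ is a normal elliptic curve with $\Pi_{E'}$ proportional to $\Pi_E$, then $E'=E$ or $E'=E^\dagger$.
\end{prop}

\begin{proof}
Fix a point of $E'$. Let $K'\sub W$ be the corresponding subspace, $\theta'$ the tangent vector, and $\Lambda=K'^\perp\sub W^*$. By Lemma \ref{weight-lem} for $E'$, the subspace $\P\Lambda$ is Poisson. So $K'$ is an ideal in $\ker\Pi_\phi$ for each $\phi\in\P\Lambda$. By the same lemma the Lie bracket on this ideal is
$$[f,g]=\phi(\theta'g)f-\phi(\theta'f)g.$$
Hence, for general $\phi\in\Lambda$, there is $z\in\End(F_\phi)$ such that $\ad z$ has the eigenvalue $1$ with multiplicity $n-k'-1>0$, and no other nonzero eigenvalue.

Let $F_\lambda$ be the generalized eigenbundles of $z$. Then $\Hom(F_\lambda,F_{\lambda'})=0$ unless $\lambda'-\lambda\in\{0,1\}$. Choose $F'=F_\lambda$ and $F''=F_{\lambda+1}$ with $\Hom(F',F'')\ne0$. Since $\Hom(F'',F')=0$, we have $\mu(F')<\mu(F'')$. So every nonzero bundle admits a nonzero map from $F'$ or to $F''$. It follows that
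$$F_\phi=F'\oplus F'',\qquad \chi(F',F'')=n-k'-1.$$
Since $V$ is indecomposable and $\phi\ne0$, the map $\OO\to F'$ is neither zero nor an isomorphism. So $S=F'/\OO=V/F''$ is a proper nonzero quotient of $V$, and $\phi$ is the pullback of a class in $\Ext^1(S,\OO)$. Put $a=\chi(V,S)$ and $b=\deg S$. Then $\chi(F',F'')=n-a-b$, so
$$\dim\Lambda=k'=a+b-1.$$

Every proper quotient $S$ of $V$ has $\Ext^1(V,S)=\Hom(S,\OO)=0$. Hence the Quot scheme containing $S$ is smooth over the stack of coherent sheaves, and the fibers of its determinant map are smooth of dimension $a-1$. The pairs consisting of a quotient with fixed determinant and a point of $\P\Ext^1(S,\OO)$ thus form a smooth variety of dimension $a+b-2=\dim\P\Lambda$.

Our pair depends rationally on $\phi\in\P\Lambda$ and determines $\phi$. Also $\det S$ is constant, since $\P\Lambda$ is rational. So our pairs are dense in a connected component of this variety. Therefore
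\begin{equation}\label{comp-eq}
\Ext^1(S,\OO)\circ\Hom(V,S)\sub\Lambda
\end{equation}
for all $S$ in a nonempty open substack of the stack of sheaves with the given rank and determinant.

A general such $S$ is a direct sum of stable sheaves of the same slope. Suppose there are several summands. Then one of them, say $S_1$, can be any general stable sheaf of its rank and degree. By \eqref{comp-eq}, the sections in $K'$ are killed by all maps $V\to S_1$. The common kernel of these maps, for general $S_1$, has rank $<k$ and is preserved by $\sEnd V=\bigoplus_{L^k\simeq\OO}L$. So it is zero, which is absurd. Thus $S$ is stable.

The cone $Z$ of $V\to\Hom(V,S)^*\ot S$ is a spherical twist of $V$, hence a shifted stable sheaf. The kernel and cokernel of the composition map $\Ext^1(S,\OO)\ot\Hom(V,S)\to W^*$ are $\Hom^1(Z,\OO)$ and $\Hom^2(Z,\OO)$. The cokernel has dimension $\ge n-k'\ge2$, so the kernel is zero. Now \eqref{comp-eq} gives $ab\le a+b-1$. Hence $a=1$ or $b=1$, and \eqref{comp-eq} is an equality.

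If $b=1$, then $S$ is a skyscraper, since $\mu(S)>\mu(V)>1$. So our point lies on $E$. If $a=1$, then $b=k'=k^\dagger$, and our point lies on $E^\dagger$ by \eqref{dual-eq}. As $E'$ is irreducible, the assertion follows.
\end{proof}

\begin{cor}\label{stab-cor}
The stabilizer of the line $\C\Pi_E$ in $\PGL(W)$ is finite.
\end{cor}

\begin{proof}
Its identity component preserves $E$. Being a connected linear group, it acts trivially on $E$. So it acts through automorphisms of $V$, which are scalars.
\end{proof}

\section{Degenerations}\label{degen-sec}

Let $R$ be the local ring of a point on a smooth curve, with uniformizer $s$ and fraction field $\KK$. In this section $(E,\pa)$ is a $\KK$-point of $\HH_k$ such that {\it $\Pi=\Pi_{E,\pa}$ is regular at $s=0$}.

Let $Y$ be the minimal resolution of the normalization of the closure of $E$ in $G_k\times\Spec R$. Then $H^1(Y,\OO)$ and $H^0(Y,\omega_{Y/R})$ are dual free modules of rank one (see \cite[Ch.\ III]{BHPV}). Define the {\it level} $\ell$ by the condition that $s^\ell\omega$ generates $H^0(Y,\omega_{Y/R})$. This notion is modeled on the level of a genus one model in \cite{CFS}.

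Cover $Y$ by affine open sets $Y_\alpha$ on which $V$ has a frame $g_1,\ldots,g_k\in W$, with dual frame $g^1,\ldots,g^k$. Let $\sigma_\alpha:V\to W\ot\OO$ be the resulting splitting over $Y_\alpha$. Set $\epsilon_{\alpha\beta}=\sigma_\beta-\sigma_\alpha:V\to K$.

\subsection{The level}

\begin{lem}\label{level-lem}
One has $\ell\ge0$. If $\ell=0$, then $H^1(Y,K^\vee)=H^1(Y,V)=0$.
\end{lem}

\begin{proof}
For a local section $f$ of $K$, \eqref{yy-eq} gives $(\ev\ot\ev)\{f,g_j\}=(1-c)\,\theta f\cdot g_j$. Hence $\theta:K\to V$ is regular on $Y$, and so is the cocycle
$$a_{\alpha\beta}=\tr(\theta\epsilon_{\alpha\beta}).$$
On $E$ this cocycle is the logarithmic derivative along $\pa$ of the transition functions of $\det V$. So its class $a\in H^1(Y,\OO)$ pairs with $s^\ell\omega$ to $\pm ns^\ell$. Thus $\ell\ge0$, and $a$ generates $H^1(Y,\OO)$ if $\ell=0$.

Define regular maps $T_\alpha:K\to W\ot\OO$ and $T'_\alpha:W\ot\OO\to V$ over $Y_\alpha$ by
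\begin{align*}
T_\alpha f&=\sum_j(\id\ot g^j\ev)\{f,g_j\}+c\,\sigma_\alpha\theta f,\\
T'_\alpha g&=\sum_j(\ev\ot g^j\ev)\{g,g_j\}-(1-c)\,\theta(g-\sigma_\alpha\ev g).
\end{align*}
Let us compute them at a point $y$ of a general fiber of the family. Define $\Gamma_\alpha\in\End(V_y)$ by $\Gamma_\alpha g_j(y)=\nabla g_j(y)$. Then $\Gamma_\beta-\Gamma_\alpha=\theta\epsilon_{\alpha\beta}$ and $\theta(g-\sigma_\alpha\ev g)=\nabla g(y)-\Gamma_\alpha g(y)$. The partial traces of $\rho$ vanish, so \eqref{xy-eq} and \eqref{yy-eq} give
\begin{align*}
T_\alpha f&=(k+1)\zeta(x-y)f-ck\nabla f+c\tr(\Gamma_\alpha)f,\\
T'_\alpha g&=\beta'_y\,g(y)+(1-c)\big(k\nabla g(y)-\tr(\Gamma_\alpha)g(y)\big).
\end{align*}
Here $\beta'_y$ is a contraction of $\beta_y$, and does not depend on $\alpha$. Therefore
$$(T_\beta-T_\alpha)f=c\,a_{\alpha\beta}f,\qquad T'_\beta-T'_\alpha=(c-1)\,a_{\alpha\beta}\ev.$$
If $\ell=0$, these identities say that the natural maps
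$$W^*\ot H^1(Y,\OO)\to H^1(Y,K^\vee),\qquad W\ot H^1(Y,\OO)\to H^1(Y,V)$$
are zero. Both are surjective, since $H^2$ vanishes on $Y$.
\end{proof}

\begin{lem}\label{model-lem}
If $\ell=0$, then $\omega$ trivializes $\omega_{Y/R}$. In particular, $Y$ is relatively minimal and its special fiber is not multiple. Furthermore, $H^0(Y,V)=W\ot R$ and $H^1(Y,V^\vee)=W^*\ot R$.
\end{lem}

\begin{proof}
Let $D\ge0$ be the divisor of $\omega$. It is supported on the special fiber. Since $H^1(K^\vee)=0$, the map
\begin{equation}\label{H1-eq}
H^1(Y,V^\vee)\to W^*\ot H^1(Y,\OO)=W^*\ot R
\end{equation}
is surjective. It is an isomorphism over $\KK$, so by duality $H^0(V(D))=W\ot R$. Hence also $H^0(V)=W\ot R$. In the same way $H^1(V)=0$ gives $H^0(K^\vee)=W^*\ot R$. So \eqref{H1-eq} is an isomorphism, and by duality $H^1(V(D))=0$.

Thus $V$ and $V(D)$ have the same cohomology. As $D$ is a canonical divisor, Riemann--Roch gives
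$$0=\chi(V(D)|_D)=c_1(V)\cdot D.$$
Since $\det V$ is ample on $G_k$, all components of $D$ are exceptional curves of the resolution. The resolution is minimal, so the canonical class is nonnegative on them. Hence $D^2\ge0$, and $D=0$ by negative definiteness.
\end{proof}

\subsection{A trace identity}

\begin{prop}\label{rigid-prop}
If $\ell=0$, then $H^1(Y,\sEnd_0V)=0$.
\end{prop}

\begin{proof}
Put $\QQ=\OO_Y\ot_R\KK/R$ and $N=H^0(Y,\sEnd_0V\ot\QQ)$. Since $\sEnd_0V$ is acyclic on $E$, the coboundary $\delta:N\to H^1(Y,\sEnd_0V)$ is an isomorphism of modules of finite length. By Lemma \ref{model-lem} and duality, the pairing
$$\langle e,e'\rangle=\tr(e\circ\delta e')\in H^1(Y,\QQ)=\KK/R$$
is perfect. It is skew-symmetric, being the cup product on the first cohomology with supports in the special fiber. Composing it with $\Res:\KK/R\to\C$, the coefficient of $s^{-1}$, we get a symplectic form on the complex vector space $N$. Choose bases with $\Res\langle e^i,e_j\rangle=\delta_{ij}$. Then
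\begin{equation}\label{dim-eq}
\dim N=\Res\sum_i\langle e^i,e_i\rangle .
\end{equation}
We will show that the sum on the right is zero.

Each $e\in N$ induces a map $W\to H^0(V\ot\QQ)=W\ot\KK/R$. Let $\wt e\in\End(W)\ot s^{-1}\C[s^{-1}]$ be its lift. Then $\ev\wt e\,\sigma_\alpha$ lifts $e$ over $Y_\alpha$, so $\delta e$ is represented by $\ev\wt e\,\epsilon_{\alpha\beta}$. Since $e$ is a traceless map of sheaves,
\begin{equation}\label{reg-eq}
\ev\wt e\,|_K\quad\text{and}\quad\tr(\ev\wt e\,\sigma_\alpha)\quad\text{are regular.}
\end{equation}

Now we use the regularity of $\Pi$. Let $\phi\in W^*$ and $f,g\in\phi^\perp\sub W$. Represent $\phi$ by a regular \v Cech cocycle on $Y$. Since $H^1(Y,\OO)$ has no torsion, in \eqref{M-eq} we can take $u$ and $\tr A$ to be regular. Then $A$ defines an element $e_f\in N$ with $\delta e_f=f\ot\phi$, and the regularity of $\Pi_\phi(f\we g)$ means that $\phi(e_fg)=0$ in $\KK/R$.

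We have $\langle e,e_f\rangle=\phi(ef)$ for all $e\in N$. So for every $m\ge0$,
$$s^me_f=\sum_i\Res\big(s^m\phi(\wt e^{\,i}f)\big)\,e_i,\qquad\text{hence}\qquad
\sum_i\Res\big(s^m\phi(\wt e^{\,i}f)\big)\,\phi(\wt e_ig)=0 .$$
The last equality holds in $s^{-1}\C[s^{-1}]$. Multiplying it by $s^{-m-1}$ and summing over $m$, we get $\sum_i\phi(\wt e^{\,i}f)\,\phi(\wt e_ig)=0$. In other words, the quadratic bivector defined by the skew-symmetric tensor $\sum_i\wt e_i\ot\wt e^{\,i}$ induces zero on $\P W^*$. So there is $\xi\in\End(W)\ot\KK$ such that, for all $f,g\in W$,
$$\sum_i\big(\wt e_if\ot\wt e^{\,i}g-\wt e_ig\ot\wt e^{\,i}f\big)=\xi f\cdot g-f\cdot\xi g .$$

In this identity let $f$ be a local section of $K$, and let $g=g_j$. Apply $g^j\ev\ot\ev$ and sum over $j$. The result is
$$\sum_i(\ev\wt e^{\,i}\sigma_\alpha)(\ev\wt e_if)-\sum_i\tr(\ev\wt e_i\sigma_\alpha)\,\ev\wt e^{\,i}f=(k+1)\ev\xi f .$$
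The second sum is regular by \eqref{reg-eq}. Hence $\sum_ie^i\circ\ev\wt e_i=(k+1)\ev\xi$ as maps $K\to V\ot\QQ$. Compose this with $\epsilon_{\alpha\beta}$ and take the trace. We find that $\sum_i\langle e^i,e_i\rangle$ is represented by
$$(k+1)\big(\tr(\ev\xi\sigma_\beta)-\tr(\ev\xi\sigma_\alpha)\big),$$
which is a coboundary. By \eqref{dim-eq}, $N=0$.
\end{proof}

\begin{cor}\label{minus-cor}
If $\ell=0$ and $k>1$, then $\Pi^-_{E,\pa}$ is regular and nonzero at $s=0$.
\end{cor}

\begin{proof}
By Proposition \ref{rigid-prop}, both cochains in \eqref{M-eq} can be chosen regular on $Y$. So $\Pi^-$ is regular. Suppose it is divisible by $s$. Then by Lemma \ref{minus-lem} the FO bracket of $(E,K^\vee,\pa/s)$ is regular. Its level is $-1$, which contradicts Lemma \ref{level-lem} for the rank $n-k$.
\end{proof}

\section{Proofs of the main results}

\subsection{Surfaces of minimal degree}

\begin{lem}\label{degree-lem}
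Let $\pi:X\to\P^1$ be a relatively minimal rational elliptic surface without multiple fibers. Suppose $X\to G_k$ embeds some fiber as a normal elliptic curve. Then $c_1(V)^2\ge k(n-k)-1$. Equality holds if and only if $(\OO_X,V)$ is an exceptional pair, and then $H^0(X,V)=W$.
\end{lem}

\begin{proof}
The sheaves $\sEnd_0V$ and $\sEnd_0K$ are acyclic on a general fiber. Let $l$ and $l'$ be the lengths of their first direct images. By Riemann--Roch,
$$1-l=k^2+2k\ch_2(V)-c_1(V)^2,\qquad 1-l'=(n-k)^2-2(n-k)\ch_2(V)-c_1(V)^2.$$
Eliminating $\ch_2(V)$, we get
$$c_1(V)^2=k(n-k)-1+\frac{(n-k)l+kl'}{n}.$$

If $l=l'=0$, then $V$ is exceptional, and $V$, $K$ are simple on every fiber $X_t$. A nonzero map from a globally generated bundle to $\OO_{X_t}$ splits, so $H^0(X_t,V^\vee)=H^0(X_t,K)=0$. Hence $R\pi_*V=W\ot\OO$. Since $\omega_X=\pi^*\OO(-1)$, Serre duality gives $H^*(X,V^\vee)=0$.

Conversely, for an exceptional pair we have $l=0$, and $\chi(V^\vee)=0$ gives $2\ch_2(V)=n-2k$. So $c_1(V)^2=k(n-k)-1$.
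\end{proof}

By \cite[Thm.\ 4.4]{HP-bih}, such an exceptional pair defines a linear map from $H^0(X,\omega_X^{-1})$ to Poisson brackets on $\P W^*$, which sends each smooth fiber to its FO bracket. So the fibers of a surface of minimal degree have compatible brackets.

\subsection{Proof of Theorem C}

Identify the pencil with $\P^1$. By Propositions \ref{etale-prop} and \ref{torelli}, the normal curves in $G_k$ whose brackets belong to the pencil form a curve, \'etale over $\P^1$, with at most two points in each fiber. Let $C$ be the smooth completion of its component containing $E$. The map $p:C\to\P^1$ has degree $1$ or $2$. Let $\pi:X\to C$ be the minimal resolution of the normalization of the closure of the family in $G_k\times C$.

Near any point $t\in C$, a generator of the tautological bundle $p^*\OO(-1)$ is a regular family of brackets, and it determines $\pa$. So Section \ref{degen-sec} applies and gives a level $\ell_t\ge0$. By the definition of the level,
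$$\pi_*\omega_{X/C}\simeq p^*\OO(1)\Big(-\sum_t\ell_t\cdot t\Big).$$
The degree of the left side is $\chi=\chi(\OO_X)$. This number is nonnegative, and it vanishes only when all fibers of the minimal model are multiples of smooth curves (see \cite[Ch.\ III, V]{BHPV}). Thus
\begin{equation}\label{count-eq}
\chi+\sum_t\ell_t=\deg p .
\end{equation}

Suppose $\deg p=2$. The covering involution exchanges each curve with its dual, so $k=k^\dagger>1$. At a ramification point $t$, choose a generator of $p^*\OO(-1)$ pulled back from $\P^1$. By \eqref{sign-eq}, $\Pi^-$ is odd under the involution. So it cannot be regular and nonzero at $t$, and Corollary \ref{minus-cor} gives $\ell_t\ge1$. There are at least two ramification points. By \eqref{count-eq} there are exactly two, all other levels vanish, and $\chi=0$. Hence
$$(\deg p,\chi)\in\{(1,1),\ (1,0),\ (2,0)\}.$$

In the first case all levels vanish. By Lemma \ref{model-lem}, $\omega_X=\pi^*\OO(-1)$, and $X$ is a relatively minimal rational elliptic surface without multiple fibers. By Lemmas \ref{level-lem} and \ref{model-lem} and Proposition \ref{rigid-prop},
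$$R\pi_*V=W\ot\OO,\qquad R\pi_*\sEnd_0V=0.$$
So $(\OO_X,V)$ is an exceptional pair, and the pencil is of type (i).

In the other two cases $\chi=0$, so the $j$-invariant has no poles and is constant. Over a point of level zero the fiber is not multiple, hence smooth. On this fiber $V$ is simple, with space of sections $W$. So the fiber is a normal curve projectively equivalent to $E$. The number of points of positive level is one and two, respectively, and we get types (ii) and (iii).

Finally, the types exclude each other. Type (i) forces $(\deg p,\chi)=(1,1)$, and type (iii) forces $\deg p=2$. For type (ii), write the equivalent members as $\Pi+t\Pi'$, $t\in\A^1$, with $\Pi=\Pi_E$. By Corollary \ref{stab-cor}, $\operatorname{SL}(W)$ is a finite \'etale cover of the orbit of $\C\Pi$. In particular, the orbit is affine, so it cannot contain a whole pencil. Since $\A^1$ is simply connected and has no nonconstant invertible functions,
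\begin{equation}\label{gt-eq}
\Pi+t\Pi'=\gamma(t)\Pi
\end{equation}
for a morphism $\gamma:\A^1\to\operatorname{SL}(W)$ with $\gamma(0)=1$. So $X$ is birational to $E\times\A^1$, and $(\deg p,\chi)=(1,0)$. \qed

\subsection{Proof of Theorem D}

(a) Given \eqref{gt-eq}, put $\xi(t)=\gamma^{-1}\dot\gamma$. Differentiating twice gives
$$[\xi(t),[\xi(t),\Pi]]+[\dot\xi(t),\Pi]=0.$$
So the leading coefficient $\xi\ne0$ of the polynomial $\xi(t)$ satisfies $[\xi,[\xi,\Pi]]=0$. Conversely, suppose $\xi\neq0$ satisfies this equation. Its semisimple part annihilates $\Pi$. So by Corollary \ref{stab-cor}, $\xi$ is nilpotent and $[\xi,\Pi]\notin\C\Pi$. Then
$$\Pi_t=e^{t\xi}\Pi=\Pi+t[\xi,\Pi]$$
defines a pencil of type (ii).

Suppose that $d=1$ and that such a $\xi$ exists. The rank and degree of $F_\phi$ are coprime, so $\Pi_\phi$ is nondegenerate exactly when $F_\phi$ is stable. By versality, the Harder--Narasimhan stratum with factors $F_i$, ordered by increasing slope, has codimension $\sum_{i<j}\chi(F_i,F_j)$. So $\Pi$ degenerates along a divisor $D$. At a general point of any component of $D$ we have $F_\phi=F'\oplus F''$, with stable summands and $\chi(F',F'')=1$.

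The conormal Lie algebra at such a point is two-dimensional and nonabelian. Hence the Pfaffian of $\Pi$ vanishes simply there, and the symplectic leaves are hypersurfaces in $D$. The rational map
$$\alpha=\det F'':D\dashrightarrow\Pic(E)$$
is constant on the leaves. By versality it is nonconstant on each component.

Suppose a component $D_0$ of $D$ is not preserved by $\xi$. Then the map $D_0\times\A^1\to\P W^*$, $(\psi,t)\mapsto e^{t\xi}\psi$, is dominant and generically finite. Let $(\psi_i(\phi),t_i(\phi))$ be its local inverses near a general point; the values $t_i$ are distinct. Put $\alpha_i=\alpha\circ\psi_i$. The sum $\sum\alpha_i$ is a rational map from $\P W^*$ to an elliptic curve, so
$$\sum_id\alpha_i=0.$$
On the other hand, $d\alpha_i$ is a nonzero element of $\ker\Pi_{t_i}$. Since $\Pi$ is nondegenerate at our point, these covectors are eigenvectors of one operator with distinct eigenvalues. This is a contradiction.

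So $\xi$ is tangent to $D$. Its orbits are rational, hence $\alpha$ is constant on them. Thus $\xi$ is tangent to the leaves at general points of $D$. It follows that the rational $1$-form $\Pi^{-1}\xi$ has no pole along $D$. It is then a regular $1$-form on $\P W^*$, so $\xi=0$, a contradiction.

For the existence statements we change the model. Put $r=n/d$. An autoequivalence taking the class of $F_\phi[1]$ to that of a torsion sheaf of length $d$ can be chosen to take $V$ and $\OO[1]$ to stable bundles $V_1$ and $V_2$ of rank $r$, with $\deg V_2-\deg V_1=d$. Then $W^*=\Hom(V_1,V_2)$, and $F_\phi[1]$ becomes the cone of $\phi$.

Let $n$ be a proper divisor of $d^2$, so that $d=mr$ with $m\ge2$. These are the brackets to which Odesskii and Sokolov \cite{OS} applied the argument shift; see also \cite{HP-mer}. We have $V_2\simeq V_1\ot L$ with $\deg L=m$. Let $\phi$ be multiplication by a section of $L$ with simple zeros. Then $\End(F_\phi)\simeq\operatorname{Mat}_r(\C)^m$ has dimension $n$. So $\Pi_\phi=0$, and the conormal Lie algebra has a nonzero central element $\lambda$.

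In an affine chart centered at $\phi$, write $\Pi=\Pi^{[1]}+\Pi^{[2]}+\Pi^{[3]}$ according to the degree of the coefficients. Let $\xi$ be the product of the linear function $\lambda$ with the Euler field of the chart. This is a global vector field, and it raises degrees by one. Since $\lambda$ is central,
$$[\xi,\Pi^{[1]}]=-\lambda\Pi^{[1]},\qquad[\xi,\lambda\Pi^{[1]}]=0.$$
Global bivectors have no terms of degree greater than $3$. So $[\xi,[\xi,\Pi]]=0$.

\medskip

(b) We have seen that the condition is necessary. Assume that it holds. Since $k^2\equiv1\pmod n$, the linear involution exchanging the classes of $V$ and $\OO[1]$ preserves the lattice of ranks and degrees. In the new model this says that $r$ divides $\deg V_1+\deg V_2$. So $V_2\simeq V_1^\vee\ot L$ for a line bundle $L$. After composing our autoequivalence with a translation and a twist by a line bundle of degree zero, we may assume that $V_1$ and $L$ are symmetric. The space
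$$W^*=H^0(V_1^\vee\ot V_1^\vee\ot L)$$
then has two commuting involutions: the transposition $\tau$, and $\iota=[-1]^*$.

The involution $\tau$ is induced by the duality $(\cdot)^\vee\ot L$, which exchanges $V_1$ and $V_2$. A shift of this duality can serve as $\D$ in Sec.\ \ref{massey-sec}. So $\tau E=E^\dagger$ and $\tau\Pi=\pm\Pi$. The involution $\iota$ is induced by an autoequivalence that fixes $\OO$ and $V$ and acts by $-1$ on $\Ext^1(\OO,\OO)$. So it comes from an automorphism of $E$ re
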